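\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mS}{\mathcal{S}}

\begin{document}

\renewcommand{\subjclassname}{\textup{2020} Mathematics Subject Classification}
\subjclass{Primary 57K45}
\keywords{Bridge number, bridge trisection, surface knot, projective plane}

\title[The bridge number and sums with projective planes]
{The bridge number of surface knots and sums with projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bridge number of a surface knot in $S^4$ is the size of its smallest
bridge trisection. Sato and Tanaka showed that each integer $n \geq 4$ is the
bridge number of infinitely many surface knots. We give a short proof, which
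adds unknotted projective planes one at a time until the bridge number
equals $n$. The only lower bound for the bridge number that it needs is the
one given by the Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it surface knot} we mean a closed connected smooth surface
$\mK \subset S^4$, orientable or not. Two surface knots are {\it distinct} if
no diffeomorphism of $S^4$ carries one to the other. Meier and Zupan
\cite{MZ17} showed that every pair $(S^4,\mK)$ can be cut into three standard
pieces. Such a decomposition is a {\it bridge trisection}, and the least number
of strands along which two of its pieces can meet is the {\it bridge number}
$b(\mK)$.

A basic problem is to decide which values $b(\mK)$ takes, and how often.
By \cite{MZ17}, surface knots with $b(\mK) \leq 3$ are unknotted, while each
of $4,7,10,\dots$ is the bridge number of infinitely many knotted spheres.
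Sato and Tanaka completed the answer, and this note gives a simpler proof of
their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{ST22}}]
\label{thm: main}
Every integer $n \geq 4$ is the bridge number of infinitely many distinct
surface knots.
\end{theorem}

The proof in \cite{ST22} bounds $b(\mK)$ from below by counting kei colorings,
and then finds examples for which the bound is sharp. Joseph and Pongtanapaisan
\cite{JP21} reproved the theorem with the meridional rank in place of
colorings, as Meier and Zupan had done for their spheres, and Zhou \cite{Zho26}
carried the coloring method to other 4-manifolds. Each of these arguments
needs a theorem relating bridge trisections to an algebraic invariant of the
embedding. We replace that step by an intermediate value argument, which
applies to every surface knot. Fix an unknotted projective plane
$P \subset S^4$, and write $\mK \# kP$ for the connected sum of $\mK$ with $k$
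copies of $P$.

\begin{theorem}
\label{thm: values}
For any surface knot $\mK$ and any integer $n \geq b(\mK)$, there is an integer
$k \geq 0$ with $b(\mK \# kP) = n$.
\end{theorem}

To tell the resulting surfaces apart without knowing $k$, we use an invariant
that ignores the summands $P$. Put $\pi(\mK) = \pi_1(S^4 \setminus \mK)$ and
\[
G(\mK) = \pi(\mK) / \langle\!\langle \mu^2 \rangle\!\rangle ,
\]
where $\mu$ is a meridian. Since $\mK$ is connected, every meridian is
conjugate to $\mu^{\pm 1}$, so $G(\mK)$ is an invariant of $\mK$. Let $\mS(K)$
denote Artin's spin of a classical knot $K$, and $T_{2,q}$ the $(2,q)$-torus
knot.

\begin{prop}
\label{prop: group}
For any odd $q \geq 3$ and any $k \geq 0$, the group $G(\mS(T_{2,q}) \# kP)$
has order $2q$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $q \geq 3$ be odd. As $T_{2,q}$ is a 2-bridge knot, its spin has a 4-bridge
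trisection (Proposition~\ref{prop: MZ}(3) below), so
$b(\mS(T_{2,q})) \leq 4 \leq n$. By Theorem~\ref{thm: values}, some sum
$\mK_q = \mS(T_{2,q}) \# k_q P$ has bridge number $n$. The surface knots
$\mK_3, \mK_5, \mK_7, \dots$ are pairwise distinct, because $G(\mK_q)$ has
order $2q$.
\end{proof}

Spun torus knots were used for this problem in \cite{MZ17}, and the idea of
raising the bridge number by a sum with $P$ is taken from \cite{ST22}, where a
single copy is added. Proposition~\ref{prop: group} is a classical kind of
computation; compare \cite{JKRS20}. What we add is Theorem~\ref{thm: values}
and the observation that it makes the algebraic lower bounds unnecessary. The
facts about bridge trisections that we quote in the proof are all
constructions, and all of them are used in \cite{ST22} as well.

The examples in \cite{ST22} are spheres, projective planes and tori, whereas
Theorem~\ref{thm: values} does not prescribe the topological type. This is not
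part of Theorem~\ref{thm: main}, but Remark~\ref{rem: type} explains how to
recover it.

\section{Sums with projective planes}

This section collects the constructions we need and proves
Theorem~\ref{thm: values}.

\subsection{A review of bridge trisections}

Regard $S^4$ as the unit sphere in $\mathbb{C} \times \mathbb{R}^3$. Dividing
$\mathbb{C}$ into three equal sectors divides $S^4$ into 4-balls
$X_1, X_2, X_3$. Any two of them meet in a 3-ball, and all three meet in a
2-sphere $\Sigma$. A family of disjoint properly embedded arcs or disks in a
ball is {\it trivial} if the whole family can be pushed into the boundary by
an isotopy fixing its own boundary.

\begin{defi}[{\cite[Definition~1.2]{MZ17}}]
A {\it $b$-bridge trisection} of $\mK$ is a position of $\mK$, reached by an
isotopy, in which $\mK$ meets each $X_i$ in a trivial family of disks and each
$X_i \cap X_j$ $(i \neq j)$ in a trivial family of $b$ arcs.
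\end{defi}

Every surface knot has a $b$-bridge trisection for some $b$
\cite[Theorem~1.3]{MZ17}, and $b(\mK)$ is the least such $b$. Let $c_i$ be the
number of disks in $X_i$. The $2b$ points of $\mK \cap \Sigma$, the $3b$ arcs
and the disks are the cells of a cell structure on $\mK$. Therefore
\begin{equation}
\label{eq: euler}
b = c_1 + c_2 + c_3 - \chi(\mK) \geq -\chi(\mK).
\end{equation}

We use the following constructions of Meier and Zupan. None of the three
statements asserts that a trisection is minimal.

\begin{prop}[{\cite[Subsection~2.2, Figure~15, Theorem~5.1]{MZ17}}]
\label{prop: MZ}
\leavevmode
\begin{enumerate}
\item If $\mK$ and $\mK'$ have $b$- and $b'$-bridge trisections, then
$\mK \# \mK'$ has a $(b+b'-1)$-bridge trisection.
\item The projective plane $P$ has a $2$-bridge trisection.
\item The spin of a $2$-bridge knot has a $4$-bridge trisection.
\end{enumerate}
\end{prop}

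For (1) one forms the sum at points of the two surfaces lying on $\Sigma$.
Both (2) and (3) are given by explicit diagrams; the one for (3) is also drawn
in \cite[Section~5]{AAD23}.

\subsection{Proof of Theorem~\ref{thm: values}}

\begin{proof}
Put $b_k = b(\mK \# kP)$. Since $\chi(\mK \# kP) = \chi(\mK) - k$, inequality
\eqref{eq: euler} gives $b_k \geq k - \chi(\mK)$, so $b_k \to \infty$.
As $b_0 \leq n$, there is a largest $k$ with $b_k \leq n$. For this $k$,
Proposition~\ref{prop: MZ}(1) and (2) give
\[
n < b_{k+1} \leq b_k + 1 .
\]
Hence $b_k = n$.
\end{proof}

\begin{remark}
The sequence $b_k$ need not be monotone, and the proof does not require it to
be. Viro \cite{Vir73} found a knotted sphere whose sum with an unknotted
projective plane is unknotted. As noted in \cite[Section~3]{AAD23}, this sum
lowers the bridge number.
\end{remark}

\section{Groups of spun knots and their sums}

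We compute $G$ from two classical facts. First, $\pi(P)$ has order two and is
generated by a meridian; see, for example, \cite{Law84}. Second, there is an
isomorphism $\pi_1(S^3 \setminus K) \to \pi(\mS(K))$ taking meridians to
meridians \cite{Art25}.

\begin{proof}[Proof of Proposition~\ref{prop: group}]
The 3-sphere along which a connected sum $\mK \# \mK'$ is formed meets the
surface in an unknot, whose group is generated by a meridian. It cuts the
complement of $\mK \# \mK'$ into deformation retracts of $S^4 \setminus \mK$
and $S^4 \setminus \mK'$. By van Kampen's theorem,
\begin{equation}
\label{eq: sum}
\pi(\mK \# \mK') \cong
\bigl(\pi(\mK) * \pi(\mK')\bigr) / \langle\!\langle \mu^{-1}\mu' \rangle\!\rangle
\end{equation}
for suitable meridians $\mu$ and $\mu'$. Taking $\mK' = P$, we see that a sum
with $P$ just imposes the relation $\mu^2 = 1$. Thus
$G(\mK \# P) \cong G(\mK)$, and we may assume $k = 0$.

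Write $q = 2m+1$. The group of $T_{2,q}$, and hence that of its spin, has the
standard presentation
\[
\langle x, y \mid (xy)^m x = (yx)^m y \rangle ,
\]
in which $x$ and $y$ are meridians. When $x^2 = y^2 = 1$, the inverse of
$(yx)^m y$ is $y(xy)^m$, and the relation becomes $(xy)^{2m+1} = 1$. So
\[
G(\mS(T_{2,q})) \cong \langle x, y \mid x^2,\ y^2,\ (xy)^q \rangle ,
\]
which is the dihedral group of order $2q$.
\end{proof}

The proof of Theorem~\ref{thm: main} is now complete. We end with a supplement
that plays no part in it.

\begin{remark}
\label{rem: type}
To obtain spheres, projective planes and tori, one can apply the rank method of
\cite{MZ17, JP21} to the examples of \cite{ST22}. Let $U$ be an unknotted
surface of one of these three types. Its group is generated by a meridian, and
it has a $(3 - \chi(U))$-bridge trisection \cite{MZ17}. Let $\mK$ be the sum of
$U$ and $r \geq 1$ copies of $\mS(T_{2,q})$, with $q \geq 3$ odd. By
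Proposition~\ref{prop: MZ}, $b(\mK) \leq 3r + 3 - \chi(U)$. By \eqref{eq: sum},
\[
G(\mK) \cong \langle x, y_1, \dots, y_r \mid x^2,\ y_i^2,\ (xy_i)^q \rangle
\cong (\Z_q * \dots * \Z_q) \rtimes \Z_2 ,
\]
where $x$ inverts the generator $xy_i$ of each factor. Since $q$ is odd, the
free product is the commutator subgroup, and the largest metabelian quotient of
$G(\mK)$ is $A = \Z_q^r \rtimes \{\pm 1\}$.

Suppose that $c$ elements generate $A$. One of them, say $s$, lies outside
$\Z_q^r$. After multiplying by $s$ where necessary, the other $c-1$ lie inside.
As $s$ is an involution that inverts $\Z_q^r$, we get
$2q^r = |A| \leq 2q^{c-1}$, that is, $c \geq r+1$. In any bridge trisection and
for each $i$, the group $\pi(\mK)$ is generated by $c_i$ elements
\cite[Proposition~1.11]{MZ17}. So each $c_i \geq r+1$, and \eqref{eq: euler}
gives $b(\mK) = 3r + 3 - \chi(U)$. These values cover all $n \geq 4$, and for
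fixed $U$ and $r$ the order of $A$ determines $q$.
\end{remark}

\end{document}
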